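# A short proof of the skein recursion for the toric brane and the unknot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekholm and Shende computed the skein-valued counts of holomorphic curves ending on a toric brane in $\mathbb C^3$ and on the conormal of the unknot in $T^*S^3$. We give one short proof of both results. The argument principle finds all the curves at infinity in closed form. A Vandermonde determinant solves the resulting recursion.

## 1. Introduction

### The theorem

Let $L\subset X$ be one of two Lagrangian solid tori.

* **(I)** $X=\mathbb C^3$, and $L=\{|x_1|^2=|x_2|^2=|x_3|^2-\delta,\ x_1x_2x_3\ge 0\}$ is the toric brane, where $\delta>0$.
* **(II)** $X=T^*S^3$, and $L$ is the conormal of the unknot, shifted off the zero section. Curves have boundary on $L\sqcup S^3$.

Let $\Psi$ be the count of compact, possibly disconnected holomorphic curves defined in [ES1, ES2]. It takes values in the completed HOMFLYPT skein module $\mathrm{Sk}(L)$, once $\mathrm{Sk}(S^3)$ is identified with the scalars. The variables are $z=q^{1/2}-q^{-1/2}$ and the framing variables $a_L$ of $L$ and $a$ of $S^3$. We extend scalars to a field.

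Orient the core of $L$ so that the Liouville form has positive period on it. The *degree* of a link is its class in $H_1(L)=\mathbb Z$. Let $m$ be the meridian that links the core positively, and let $\ell$ be the longitude specified in §3. The operator $P_{i,j}$ inserts the simple closed curve of class $im+j\ell$ along the boundary torus, and $\bigcirc=(a_L-a_L^{-1})/z$ is the unknot.

A box $\square=(i,j)$ of a partition $\lambda$ has content $c=j-i$ and hook length $h$. Put $c_\lambda(q)=\sum_{\square\in\lambda}q^{c}$. With $W_\lambda$ the standard basis of the positive part $\mathrm{Sk}^+(L)$, define

$$A(u,v)=\bigcirc-P_{1,0}+a_Lu\,P_{0,1}-v\,P_{1,1},\qquad 
\Psi(u,v)=\sum_\lambda W_\lambda\prod_{\square\in\lambda}\frac{u\,q^{-c/2}-v\,q^{c/2}}{q^{h/2}-q^{-h/2}} .$$

**Theorem** ([ES, Theorems 1.1 and 1.2]). *There is a signed monomial $\gamma$ in the framing variables such that $A(u,v)\Psi=0$, where*

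* *in case (I), $(u,v)=(\gamma,0)$;*
* *in case (II), $(u,v)=(\gamma a,\gamma a^{-1})$ or $(u,v)=(-\gamma a^{-1},-\gamma a)$.*

*The unique solution of this equation of the form $1+(\text{terms of positive degree})$ is $\Psi(u,v)$. Hence $\Psi=\Psi(u,v)$, and in particular $\Psi$ lies in the positive part. The two hook-content products in case (II) are interchanged by the substitution $a\mapsto a^{-1}$, $q^{1/2}\mapsto-q^{1/2}$, which accompanies reversing the orientation of $S^3$.*

### Known proofs

The proof in [ES] finds the curves at infinity separately in the two cases. It lifts the known Maslov index two disks on the Clifford tori in $\mathbb{CP}^2$ and $\mathbb{CP}^1\times\mathbb{CP}^1$, or alternatively quotes flow tree computations. The lifting method is developed in detail in [BCSW]. The recursions are then solved by quoting the weighted hook length branching rule of [CKP].

A second route to the algebra is due to Hu, Schrader and Zaslow [HSZ] and to Nakamura [N]. It writes the solution as an exponential of power sum elements, and uses a relative skein module and symmetric function identities. Hu and Shende [HS] treat all toric strips by conjugating with the solution for $\mathbb C^3$, which they take as known. Ekholm, Longhi and Shende [ELS] treat three branes in $\mathbb C^3$ using skew Schur functions.

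### What is new

We keep the strategy of [ES], which obtains the recursion from the ends of a one-dimensional moduli space. We replace both of its computations by direct elementary arguments.

1. **One lemma of complex analysis gives the curves in both cases** (Lemma 3). It allows any genus and any number of boundary components, and it includes transversality. No classification of disks in a quotient, lifting argument, flow tree or Conley–Zehnder index is needed.
2. **One determinant solves all three equations** (Lemma 1). No hook length theorem, symmetric function theory or relative skein module is needed.

Two geometric inputs of [ES] also become consequences: that $\Psi$ lies in the positive part, and the value of its degree one term in case (I).

The tools are classical. Studying disks through a product of coordinates and Blaschke factors follows Cho–Oh [CO] and Auroux [Au]. The link between hooks and Vandermonde determinants goes back to Frobenius and to Frame, Robinson and Thrall. Obtaining an equation for a determinant from an operator that preserves a subspace is the mechanism of Kac and Schwarz [KS].

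### Background results

We use three background results, as does [ES], and do not reprove them.

**(B1) The skein of the solid torus** [HM, Lu]. It has a basis $W_{\lambda,\nu}$ indexed by pairs of partitions, where $W_{\lambda,\nu}$ has degree $|\lambda|-|\nu|$. We have $W_\lambda=W_{\lambda,\emptyset}$ and $W_\emptyset=1$, and

$$(P_{1,0}-\bigcirc)W_{\lambda,\nu}=z\big(a_Lc_\lambda(q)-a_L^{-1}c_\nu(q^{-1})\big)W_{\lambda,\nu},\qquad P_{0,1}W_\lambda=\sum_{\mu=\lambda+\square}W_\mu. \tag{1}$$

Elements of the completion are formal sums of basis elements.

**(B2) The general framework of skein-valued counting** ([ES1, ES2, BEHWZ]; see [ELS, §3.1] for this formulation). Consider a one-dimensional moduli space of possibly disconnected curves with one positive puncture at a fixed Reeb chord. Its boundary degenerations cancel by the skein relations. Its remaining ends correspond to the rigid buildings of symplectic field theory. The skein-valued count of these buildings is therefore zero.

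The chord may be a fixed member of a Morse–Bott family. For transversely cut out curves, this is equivalent to perturbing the family by a Morse function with its minimum at that chord. This is the standard Morse–Bott correspondence; see [Bo], and [BCSW] for the Legendrian setting.

**(B3) The basic annulus** ([ES1]; recalled in [ES3, §1]). Let $L$ be the shifted conormal of a knot $K\subset S^3$. For a suitable almost complex structure, the only curve of degree one on $L\sqcup S^3$ is a transversely cut out annulus from $K$ to the core of $L$. So in case (II) the degree one part of $\Psi$ is $\gamma\frac{a-a^{-1}}{z}W_\square$ for a signed monomial $\gamma$.

## 2. Solving the recursion

**Lemma 1.** *The rational functions $\displaystyle\phi_\mu=\prod_{(i,j)\in\mu}\frac{q^{i-1}}{q^{h}-1}$ satisfy*

$$(q-1)\,c_\mu(q)\,\phi_\mu=\sum_{\lambda+\square=\mu}\phi_\lambda .$$

*Proof.* For integers $k$ and $b\ge0$ put

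$$g_k(b)=\frac{q^{-kb}}{(q-1)(q^2-1)\cdots(q^b-1)},\qquad g_k(-1)=0 .$$

Then $g_k(b-1)=q^k(q^b-1)g_k(b)$ and $q^bg_k(b)=g_{k-1}(b)$, so

$$q^b g_k(b)-g_k(b-1)=q^kg_k(b)+(1-q^k)g_{k-1}(b).$$

Fix $N$ larger than the number of rows of $\mu$, and let $g$ be the column vector with entries $g_0,\dots,g_{N-1}$. The last term above vanishes for $k=0$. Hence

$$q^bg(b)-g(b-1)=Tg(b), \tag{2}$$

where $T$ is a triangular matrix, independent of $b$, with diagonal $1,q,\dots,q^{N-1}$.

Put $b_i=\mu_i+N-i$ and $D_\mu=\det\big(g(b_1),\dots,g(b_N)\big)$. Applying $T$ to one column at a time and summing multiplies a determinant by $\operatorname{tr}T$. Lowering one $b_i$ by $1$ either removes a corner box of $\mu$ or produces a repeated or zero column. So (2) gives

$$\sum_{\lambda+\square=\mu}D_\lambda=\sum_{i=1}^N\big(q^{b_i}-q^{N-i}\big)D_\mu=q^{N-1}(q-1)\,c_\mu(q)\,D_\mu . \tag{3}$$

The second equality sums a geometric series along each row of $\mu$.

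It remains to evaluate $D_\mu$. Number the unit steps of the rim of the diagram $0,1,2,\dots$, starting from the lower left corner of row $N$. The vertical step ending row $i$ has number $b_i$. The boxes of row $i$ correspond to the horizontal steps $t<b_i$, and have hook lengths $b_i-t$. These hook lengths are thus $1,\dots,b_i$ with the numbers $b_i-b_j$, $j>i$, omitted. By Vandermonde's formula,

$$D_\mu=\frac{\prod_{i<j}q^{-b_i}(q^{b_i-b_j}-1)}{\prod_i (q-1)\cdots(q^{b_i}-1)}
=\frac{q^{-\sum_i(N-i)b_i}}{\prod_{\square\in\mu}(q^h-1)}
=D_\emptyset\,q^{-(N-1)|\mu|}\,\phi_\mu ,$$

where $D_\emptyset$ is a power of $q$. Substitute this into (3). ∎

**Proposition 2.** *For any scalars $u,v$, the equation $A(u,v)\Phi=0$ has exactly one solution $\Phi=1+\Phi_1+\Phi_2+\cdots$ with $\Phi_k$ of degree $k$. It is $\Psi(u,v)$.*

*Proof.* The equation says that for all $k\ge0$,

$$(P_{1,0}-\bigcirc)\Phi_{k+1}=(a_LuP_{0,1}-vP_{1,1})\Phi_k .$$

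By (1), $P_{1,0}-\bigcirc$ is diagonal with nonzero eigenvalues in positive degree. This proves uniqueness in the full skein module.

The skein relation at the single crossing of $m$ and $\ell$ reads $zP_{1,1}=[P_{1,0},P_{0,1}]$. So (1) gives $P_{1,1}W_\lambda=a_L\sum_{\mu=\lambda+\square}q^{c(\square)}W_\mu$. Hence $\sum\psi_\lambda W_\lambda$ is a solution exactly when

$$z\,c_\mu(q)\,\psi_\mu=\sum_{\lambda+\square=\mu}\big(u-vq^{c(\square)}\big)\psi_\lambda\quad\text{for all }\mu. \tag{4}$$

Over the boxes $(i,j)$ of $\mu$, the arm lengths sum to $\sum(j-1)$ and the leg lengths sum to $\sum(i-1)$. Thus $\sum(h-c)=\sum(2i-1)$, and the coefficient of $W_\mu$ in $\Psi(u,v)$ is

$$\psi_\mu=\phi_\mu R_\mu,\qquad R_\mu=\prod_{\square\in\mu}q^{1/2}(u-vq^{c}). \tag{5}$$

For these coefficients, (4) is Lemma 1 multiplied by $q^{-1/2}R_\mu$. ∎

## 3. The curves at infinity

In both cases the symplectization of the boundary of $X$ is a complex cone $Y\subset\mathbb C^n\setminus0$. It carries a monomial $w$ of degree $d$. The table also defines a set $E$ of vectors in terms of the standard basis $e_j$ of $\mathbb Z^n$.

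| | $Y$ | $w$ | $d$ | $E$ |
|---|---|---|---|---|
| (I) | $\mathbb C^3\setminus 0$ | $x_1x_2x_3$ | $3$ | $\{e_1,e_2,e_3\}$ |
| (II) | $\{x_1x_2=x_3x_4\}\setminus0$ | $x_1x_2$ | $2$ | $\{e_1,e_2\}+\{e_3,e_4\}$ |

The Reeb flow is $x\mapsto e^{it}x$, and $L$ is asymptotic to

$$G=\{x\in Y:\ |x_1|=\dots=|x_n|,\ w(x)>0\}.$$

This is the cone over the Legendrian torus $\Lambda=G\cap\{|x_1|=1\}$.

These statements are clear in case (I). In case (II), a unit covector is an orthonormal pair $(y,p)$ in $\mathbb R^4$. Then $\xi=y-ip$ satisfies $\sum\xi_j^2=0$, and the geodesic flow multiplies $\xi$ by $e^{it}$. Take

$$x=(i\xi_3-\xi_4,\ i\xi_3+\xi_4,\ \xi_1+i\xi_2,\ \xi_1-i\xi_2).$$

The unit conormal of the unknot $\{y_3=y_4=0\}$ becomes the set of points $(p_3+ip_4,\,p_3-ip_4,\,y_1+iy_2,\,y_1-iy_2)$, which is $\Lambda$.

We record a class in $H_1(\Lambda)$ by the winding numbers of the coordinates. In both cases $e_1-e_2$ bounds in $L$. After exchanging $x_1,x_2$ if necessary, $m=e_1-e_2$. The degree is the winding number of $x_3$, after exchanging $x_3,x_4$ if necessary in case (II). We take $\ell=e_3-e_2$ in case (I) and $\ell=e_3-e_4$ in case (II).

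Since $w(e^{it}x)=e^{idt}w(x)$, every Reeb chord of $\Lambda$ has length at least $2\pi/d$. Closed orbits have length at least $2\pi$. Write $\mathbf 1=(1,\dots,1)$ and fix the shortest chord

$$\rho(t)=e^{it}\mathbf 1,\qquad 0\le t\le 2\pi/d .$$

A curve $f$ has a positive puncture at $\rho$ if $f=r\tau^{2/d}(\mathbf 1+o(1))$ for some $r>0$, where $\tau$ is a local upper half-plane coordinate with the puncture at $\tau=\infty$.

**Lemma 3.** *The connected holomorphic curves in $(Y,G)$, of any topology, whose only puncture is a positive one at $\rho$ are the disks $rf_\epsilon$ with $r>0$ and $\epsilon\in E$, where*

$$f_\epsilon(\tau)=(\tau+i)^{2/d}\,\big(\zeta^{\epsilon_1},\dots,\zeta^{\epsilon_n}\big),\qquad \zeta=\frac{\tau-i}{\tau+i},\qquad \operatorname{Im}\tau\ge0 .$$

*They are embedded and transversely cut out.*

*Proof.* We have $w(f_\epsilon)=\tau^2+1$, and $|\zeta|=1$ on the real line. So $rf_\epsilon$ is a curve of the stated kind. It is embedded because $\zeta$ is a ratio of two of its coordinates.

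Conversely, let $f=(f_1,\dots,f_n)$ be such a curve, with domain $\Sigma$. The function $w(f)$ is positive on the boundary, and its argument increases by $2\pi$ along a semicircle around the puncture. By the argument principle it has exactly one zero, which is simple. So the $f_j$ can vanish only at this point, and their orders of vanishing form a vector $\epsilon\in E$.

Every ratio $f_j/f_k$ has modulus one on $\partial\Sigma$ and tends to $1$ at the puncture.

* If $\epsilon_j=\epsilon_k$, the ratio has no zeros or poles. It equals $1$ by the maximum principle.
* If $\epsilon_j=1$ and $\epsilon_k=0$, the ratio is a proper map to the unit disk with a single simple zero. It is therefore an isomorphism.

So $\Sigma$ is a disk, and we take this isomorphism as the coordinate $\zeta$. Then $f=sf_\epsilon$ for a holomorphic function $s$ with a positive limit $r$ at the puncture. The function $s^d=w(f)/(\tau^2+1)$ is bounded and has real boundary values, so it is constant. Thus $s=r$.

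For transversality, note that $G$ is a group under coordinatewise multiplication and acts holomorphically on $Y$. Its Lie algebra gives three holomorphic vector fields. They are bounded in the cylindrical metric, are tangent to $G$, and span $TY$ over $\mathbb C$ wherever $w\neq0$.

The linearized operator is $\bar\partial$ on sections of $f^*TY$ with boundary values in $TG$ and a small exponential decay rate at the puncture. An element $\eta$ of its cokernel is a holomorphic one-form with values in $f^*T^*Y$. It is real on $TG$ along the boundary, and has size $O(|\tau|^{\kappa})\,|d\tau/\tau|$ for some $\kappa<1$. Pairing $\eta$ with any of the three vector fields gives a form $F(\tau)\,d\tau$, where $F$ is holomorphic, real on $\mathbb R$, and tends to $0$ at infinity. By reflection and Liouville's theorem, $F=0$. Hence $\eta=0$. ∎

**The boundaries of the disks.** For real $\tau$ put $\theta=\arg(\tau+i)$, which decreases from $\pi$ to $0$. The arguments of the coordinates of $f_\epsilon(\tau)$ form the vector $2\theta\,(\mathbf 1/d-\epsilon)$. So $\partial f_\epsilon$ projects to a straight segment in the flat torus $\Lambda$, running from $2\pi(\mathbf 1/d-\epsilon)$ to $0$.

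These segments join distinct corners of a fundamental polygon to its centre. The polygon is a regular hexagon in case (I) and a square in case (II). The segments are therefore embedded and meet only at their endpoints.

Let $\epsilon^0=e_2$ in case (I) and $\epsilon^0=e_2+e_4$ in case (II). Close up all boundaries at infinity by the reverse of the segment for $\epsilon^0$. Then $\partial f_{\epsilon^0}$ becomes an unknot, and every other $\partial f_\epsilon$ becomes the simple closed curve of class $\epsilon-\epsilon^0$. These classes are $m$, $\ell$ and, in case (II), $m+\ell$. Up to framing, the boundaries are thus

$$\bigcirc,\quad P_{1,0},\quad P_{0,1},\quad\text{and, in case (II) only, }P_{1,1}. \tag{6}$$

## 4. Proof of the theorem

By Stokes' theorem, the area of a compact curve is a fixed positive multiple of its degree. So $\Psi=1+\Psi_1+\Psi_2+\cdots$, where $1$ counts the empty curve.

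Consider the moduli space of possibly disconnected curves in $X$ with one positive puncture at $\rho$. In a Calabi–Yau threefold with Maslov zero boundary condition, the index depends only on the asymptotics. The curves of Lemma 3 are transversely cut out and form one-parameter families, so the index is one.

A curve in $Y$ with positive puncture $\rho$, other than the trivial strip, has negative ends of total length less than $2\pi/d$, again by Stokes' theorem. It therefore has no negative ends. A curve in $Y$ without a positive puncture is constant. So the rigid buildings are exactly the disjoint unions of one disk $f_\epsilon$ at infinity with a compact, possibly empty, rigid curve in $X$.

Each disk contributes its boundary (6), times a signed monomial in the framing variables, times a common power of $z$. Divide by the coefficient of $\bigcirc$. Then (B2) gives

$$(\bigcirc+\beta P_{1,0}+a_Lu\,P_{0,1}-v\,P_{1,1})\,\Psi=0,$$

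where $\beta,u,v$ are signed monomials, except that $v=0$ in case (I). The degree zero part of this equation is $(1+\beta)\bigcirc=0$, so $\beta=-1$. Thus $A(u,v)\Psi=0$, and Proposition 2 gives uniqueness and $\Psi=\Psi(u,v)$.

In case (I), put $\gamma=u$.

In case (II), compare $\Psi_1=\frac{u-v}{z}W_\square$ with (B3). This gives $u-v=\gamma a-\gamma a^{-1}$. Since $u$ and $v$ are signed monomials, $(u,v)$ is either $(\gamma a,\gamma a^{-1})$ or $(-\gamma a^{-1},-\gamma a)$.

Finally, reversing the orientation of $S^3$ changes the signs of crossings and curls, so it acts on the skein relations by $a\mapsto a^{-1}$, $z\mapsto -z$. By (5), the substitution $q^{1/2}\mapsto-q^{1/2}$ has the same effect on $\psi_\mu$ as $(u,v)\mapsto(-u,-v)$. Together with $a\mapsto a^{-1}$, it therefore interchanges the products for $(a,a^{-1})$ and $(-a^{-1},-a)$. ∎

## References

[Au] D. Auroux, *Mirror symmetry and T-duality in the complement of an anticanonical divisor*, J. Gökova Geom. Topol. 1 (2007).

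[BCSW] K. Blakey, S. Chanda, Y. Sun, C. Woodward, *Augmentation varieties and disk potentials I, II*, arXiv:2310.17821, arXiv:2401.13021.

[BEHWZ] F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki, E. Zehnder, *Compactness results in symplectic field theory*, Geom. Topol. 7 (2003).

[Bo] F. Bourgeois, *A Morse–Bott approach to contact homology*, thesis, Stanford University, 2002.

[CKP] I. Ciocan-Fontanine, M. Konvalinka, I. Pak, *The weighted hook length formula*, arXiv:1006.0043.

[CO] C.-H. Cho, Y.-G. Oh, *Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds*, Asian J. Math. 10 (2006).

[ELS] T. Ekholm, P. Longhi, V. Shende, *The skein valued mirror of the topological vertex*, arXiv:2412.15454.

[ES] T. Ekholm, V. Shende, *Skein recursion for holomorphic curves and invariants of the unknot*, arXiv:2012.15366.

[ES1] T. Ekholm, V. Shende, *Skeins on branes*, arXiv:1901.08027.

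[ES2] T. Ekholm, V. Shende, *Counting bare curves*, arXiv:2406.00890.

[ES3] T. Ekholm, V. Shende, *Colored HOMFLYPT counts holomorphic curves*, arXiv:2101.00619.

[HM] R. Hadji, H. Morton, *A basis for the full Homfly skein of the annulus*, Math. Proc. Cambridge Philos. Soc. 141 (2006).

[HS] M. Hu, V. Shende, *Skein-valued mirror curves for toric CY3 strips*, arXiv:2512.07762.

[HSZ] M. Hu, G. Schrader, E. Zaslow, *Skeins, clusters and wavefunctions*, preprint, 2023.

[KS] V. Kac, A. Schwarz, *Geometric interpretation of the partition function of 2D gravity*, Phys. Lett. B 257 (1991).

[Lu] S. Lukac, *Idempotents of the Hecke algebra become Schur functions in the skein of the annulus*, Math. Proc. Cambridge Philos. Soc. 138 (2005).

[N] L. Nakamura, *Recursion relations and BPS-expansions in the HOMFLY-PT skein of the solid torus*, arXiv:2401.10730.
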